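\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,cite}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lt}{{L^2(\RR)}}
\newcommand{\PW}{PW_{[0,\beta]}}
\newcommand{\PWm}{PW_{[0,\beta(M)]}}
\newcommand{\Ga}{{\mathcal G}(g;\Lambda,M)}
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\sloppy
\title{Irregular Gabor frames of Cauchy type windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note concerns the Gabor systems
\[
\Ga=\{\phi_{\lambda,\mu}(t)\}_{\lambda\in\Lambda,\,\mu\in M}
=\{e^{-2i\pi\mu t}g(t-\lambda)\}_{\lambda\in\Lambda,\,\mu\in M}
\]
in which neither $\Lambda\subset\RR$ nor $M\subset\RR$ has to be an arithmetic progression. We ask when such a system is a frame, that is, when
\[
\sum_{\lambda\in\Lambda,\,\mu\in M}|\langle f,\phi_{\lambda,\mu}\rangle|^2\asymp\|f\|^2,\qquad f\in\Lt .
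\]

For the Cauchy kernel $g(t)=(t-iw)^{-1}$, Belov, Kulikov and Lyubarskii \cite{BKL1} proved that this happens exactly when $M$ is locally finite and $\Lambda$ is a sampling set for the Paley--Wiener space $\PWm$, where $\beta(M)$ is the supremum of the gaps of $M$. Larger classes of windows were later treated on more regular sets. Rational Herglotz functions were studied on lattices in \cite{BKL2}, and Fourier transforms of stably decreasing functions on a half-line were studied for $\Lambda=\alpha\ZZ$ in \cite{BK}. One of the two sets is also a progression in the criteria of \cite{GRS,BB,BS}. For two irregular sets there is a general sufficient condition due to Gagnaire \cite{Ga}. Applied to the Fourier transforms of our windows, it bounds the gaps of $\Lambda$ in terms of the spectral width of $g$, however dense $M$ may be.

We extend the sufficient condition of \cite{BKL1}, with both sets irregular, to a class of windows which contains the rational Herglotz functions and the Fourier transforms of all bounded, integrable, strictly decreasing functions on $(0,\infty)$. A number $q$ measures how far a window is from the Cauchy kernel, and we find the exact bound, as a function of $q$, on the product of the maximal gaps which guarantees a frame. It falls from $1$ for the Cauchy kernel to $1/2$ for general decreasing functions. We also show that, in this class, no window other than the Cauchy kernel works with all sampling sets.

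\medskip

Three definitions are needed to state the results.

{\bf Definition 1.} As in \cite{BKL1}, a set $M=\{\mu_n\}_{n\in\ZZ}$, $\mu_n<\mu_{n+1}$, is called {\em locally finite} if
\[
\beta(M):=\sup_n(\mu_{n+1}-\mu_n)<\infty
\quad\text{and}\quad
\sup_{x\in\RR}\#(M\cap[x,x+1])<\infty .
\]

\medskip

{\bf Definition 2.} Let $\PW$ be the space of functions $h(z)=\int_0^\beta u(\xi)e^{2i\pi\xi z}d\xi$, $u\in L^2(0,\beta)$, with the norm of $\Lt$. Given $0<A\le B$, we call $\Lambda$ an {\em $(A,B)$-sampling set} for $\PW$ if there are weights $\sigma_\lambda\ge0$ such that
\beq\label{samp}
A\|h\|^2\le\sum_{\lambda\in\Lambda}\sigma_\lambda|h(\lambda)|^2\le B\|h\|^2,\qquad h\in\PW .
\eeq
The usual {\em sampling sets} are those for which this holds with $\sigma_\lambda=1$ and some $A,B$. They are always locally finite.

\medskip

{\bf Definition 3.} A {\em Cauchy type window} is a function
\[
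g(t)=\int_0^\infty\gamma(\xi)e^{-2i\pi t\xi}d\xi,\qquad
\gamma(\xi)=e^{-2\pi w\xi}\psi(\xi),\qquad \psi(\xi)=1-\rho((0,\xi]),
\]
where $w\ge0$, $\rho$ is a finite complex measure on $(0,\infty)$, and $\gamma\in L^1(0,\infty)$. Its {\em variation} is $q=\|\rho\|=\operatorname{Var}\psi$. The window is {\em monotone} if $\psi$ is positive and strictly decreasing; then $0<q\le1$. Both notions refer to the pair $(w,\psi)$, and any pair representing $g$ may be used. We put $\gamma=\psi=0$ on $(-\infty,0)$.

\medskip

Variation $0$ corresponds to the Cauchy kernel $\frac1{2i\pi}(t-iw)^{-1}$. A Herglotz function
\beq\label{herg}
g(t)=\frac1{2i\pi}\sum_{k=1}^N\frac{a_k}{t-iw_k},\qquad a_k>0,\quad \sum_k a_k=1,
\eeq
with $N\ge2$ and $0<w_1<\dots<w_N$ is monotone, with $w=w_1$ and $q=1-a_1$. Every bounded, integrable, strictly decreasing $\gamma$ gives, after normalization, a monotone window with $w=0$ and $q=1$.

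\medskip

{\bf Theorem 1.} {\em Let $\Lambda$ and $M$ be locally finite, and let $\Lambda$ be an $(A,B)$-sampling set for $\PWm$. If $g$ is a Cauchy type window of variation
\[
q<\sqrt{A/B},
\]
then $\Ga$ is a frame in $\Lt$. For monotone windows it suffices that $q\le\sqrt{A/B}$.}

\medskip

For $q=0$ this is the sufficiency part of the theorem of \cite{BKL1}; other positions of the pole reduce to ours by translation and conjugation. For $\Lambda=\alpha\ZZ$ and $\alpha\beta(M)\le1$ we have $A=B$. This gives the theorem on Herglotz functions from \cite{BKL2} and, for functions of unbounded support, the sufficient conditions of \cite{BK}.

\medskip

{\bf Theorem 2.} {\em For $0\le q\le1$ put
\[
\tau(q)=1-\frac2\pi\arctan q .
\]

a) Let $\Lambda$ and $M$ be locally finite and let $g$ be a Cauchy type window of variation $q$. Then $\Ga$ is a frame in $\Lt$ if $q<1$ and $\beta(\Lambda)\beta(M)<\tau(q)$, and also if $g$ is monotone and $\beta(\Lambda)\beta(M)\le\tau(q)$. In particular, every monotone window generates a frame when
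\[
\beta(\Lambda)\beta(M)\le 1/2 .
\]

b) For any $0<q\le1$ and $\delta>\tau(q)$ there are a Cauchy type window $g$ of variation $q$, with $\gamma$ smooth and strictly decreasing on $[0,\infty)$, and periodic locally finite sets $\Lambda,M$ with $\beta(\Lambda)\beta(M)<\delta$, such that $\Ga$ is not a frame. One can also arrange that $\beta(M)<2$ and that the density of $\Lambda$ exceeds any given number.

c) For any $q>1$ there is a Cauchy type window $g$ of variation $q$ such that ${\mathcal G}(g;\ZZ,M)$ is not a frame for any locally finite $M$.}

\medskip

The proof of b) also shows that $\sqrt{A/B}$ is the best possible bound in Theorem 1. The last theorem says that the sampling property alone is enough only for the Cauchy kernel. In particular, it is not enough for any of the Herglotz functions \eqref{herg} with $N\ge2$.

\medskip

{\bf Theorem 3.} {\em For a Cauchy type window $g$ which is monotone or has variation $q<1$, these two properties are equivalent:

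1) $\Ga$ is a frame whenever $M$ is locally finite and $\Lambda$ is a sampling set for $\PWm$;

2) $g(t)=\frac1{2i\pi}(t-iw')^{-1}$ for some $w'>0$.}

\medskip

{\em Proof of Theorem 1.} Up to a unimodular constant, $\phi_{\lambda,\mu}$ is the Fourier transform of $\gamma(\xi-\mu)e^{2i\pi\lambda\xi}$. So the frame property means that $\sum|c_{\lambda,n}|^2\asymp\|f\|^2$, where
\beq\label{coef}
c_{\lambda,n}=\int f(\xi)\gamma(\xi-\mu_n)e^{2i\pi\lambda\xi}d\xi,\qquad f\in\Lt .
\eeq
Put $\beta=\beta(M)$, $I_n=[\mu_n,\mu_{n+1})$, and
\[
Ru=\Big\{\int u(\xi)e^{2i\pi\lambda\xi}d\xi\Big\}_{\lambda\in\Lambda},\qquad
{\bf c}_n=\{c_{\lambda,n}\}_{\lambda\in\Lambda},\qquad {\bf c}=\{{\bf c}_n\}_{n\in\ZZ}.
\]
If $w=0$, then $\psi(\infty)=0$ and $q\ge1$. In that case the hypotheses force $g$ to be monotone and $A=B$.

By the Plancherel--P\'olya inequality (see \cite{Y}), $\|Ru\|_{l^2}\le C\|u\|$ for $u$ supported in an interval of length $1$. The translates of such an interval by $M$ have bounded overlap. Cutting a function $v$ into unit pieces, we get
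\beq\label{bessel}
\Big(\sum_n\|R(f\,v(\cdot-\mu_n))\|_{l^2}^2\Big)^{1/2}\le C\|f\|\sum_{k\in\ZZ}\sup_{[k,k+1)}|v| .
\eeq
For $v=\gamma$ the last sum is finite, and we have the upper frame bound.

Taking $u=e^{-2i\pi\lambda\xi}$ in Definition 2 shows that $\sigma_\lambda\le B/\beta$. It therefore suffices to prove the lower bound with $l^2(\Lambda)$ replaced by the weighted space $l^2(\Lambda,\sigma)$. We use its norm and inner product for the rest of this proof; \eqref{bessel} remains true. By \eqref{samp},
\beq\label{R}
\sqrt A\,\|u\|\le\|Ru\|\le\sqrt B\,\|u\|
\eeq
for every $u$ supported in an interval of length $\beta$.

As in \cite{BKL1}, we compare neighbouring frequencies. Let $F(\xi)=e^{-2\pi w\xi}f(\xi)$ and ${\bf d}_n=e^{-2\pi w\mu_n}{\bf c}_n=R(F\psi(\cdot-\mu_n))$. Since $\psi=\chi_{[0,\infty)}-\int\chi_{[s,\infty)}d\rho(s)$,
\beq\label{key}
{\bf d}_n-{\bf d}_{n+1}=R(F\chi_{I_n})-\int R(F\chi_{I_n+s})\,d\rho(s).
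\eeq
The point is that, for each fixed $s$, the intervals $I_n+s$ again form a partition of $\RR$ to which \eqref{R} applies.

\smallskip

{\em The case $w>0$.} Put $E(x)=\|F\chi_{[x,\infty)}\|$, $D_m=\sum_{n\ge m}\|{\bf d}_n\|$ and $q_0=|\rho|((0,\beta))$. Take the $l^2$-norm of \eqref{key} over $n\ge m$. By \eqref{R} and Minkowski's inequality,
\begin{align*}
\sqrt A\,E(\mu_m)&\le 2D_m+\sqrt B\int E(\mu_m+s)\,d|\rho|(s)\\
&\le 2D_m+\sqrt B\,q_0E(\mu_m)+\sqrt B\,(q-q_0)E(\mu_{m+1}).
\end{align*}
The number $\eta=\sqrt A-\sqrt Bq_0$ is positive (for a monotone window $q_0<q$), and $\sqrt B(q-q_0)\le\eta$. Hence $\eta\,(E(\mu_m)-E(\mu_{m+1}))\le2D_m$. Summing these inequalities and using $E(\infty)=0$, we obtain
\[
\|f\chi_{I_m}\|\le e^{2\pi w(\mu_m+\beta)}E(\mu_m)\le
\frac{2e^{2\pi w\beta}}\eta\sum_{j\ge0}(j+1)e^{-2\pi w(\mu_{m+j}-\mu_m)}\|{\bf c}_{m+j}\| .
\]
As $M$ is locally finite, $\mu_{m+j}-\mu_m\ge j/N-1$ for some fixed $N$. Young's inequality now gives $\|f\|\le C\|{\bf c}\|$.

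\smallskip

{\em The case $w=0$.} We may assume $A=B=1$. By polarization,
\beq\label{pol}
\langle Ru,Rv\rangle=\langle u,v\rangle
\eeq
whenever $u$ and $v$ are supported in a common interval of length $\beta$. Now $\rho$ is a probability measure which charges every open subinterval of $(0,\infty)$, and $\int s\,d\rho(s)=\int\gamma<\infty$. Each of the maps
\[
W_sf=\{R(f\chi_{I_n+s})\}_{n\in\ZZ}
\]
is an isometry, so \eqref{key} yields
\beq\label{energy}
\int\|W_0f-W_sf\|^2d\rho(s)=2\Re\big\langle\{{\bf c}_n-{\bf c}_{n+1}\}_n,W_0f\big\rangle\le4\|{\bf c}\|\,\|f\| .
\eeq

Suppose that the lower bound fails, and choose $f_j$ with $\|f_j\|=1$ whose coefficients satisfy $\|{\bf c}^{(j)}\|\le2^{-j}$. Let $T$ be the set of $s\ge0$ for which $W_0f_j-W_sf_j\to0$. Summing \eqref{energy} over $j$ shows that $\rho(T)=1$. Thus $T$ is dense in $[0,\infty)$, and clearly $0\in T$.

For an interval $J=[a,b)$ put $L_Jf=\{R(f\chi_{J+\mu_n})\}_{n\in\ZZ}$. Then
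\beq\label{diff}
(L_Jf)_n-(L_Jf)_{n+1}=(W_af-W_bf)_n .
\eeq
Let $J=[a,b)$ and $J'$ be intervals of length at most $\beta/2$ with endpoints in $T$. For every $n$ there is an index $k(n)$ such that the midpoints of $J+\mu_{k(n)}$ and $J'+\mu_n$ are at most $\beta/2$ apart. These two intervals then lie in one interval of length $\beta$. The numbers $\mu_{k(n)}-\mu_n$ are bounded, so $|k(n)-n|\le K$ for some $K$, and by \eqref{diff}
\[
\sum_n\|(L_Jf_j)_{k(n)}-(L_Jf_j)_n\|^2\le2K^2\|W_af_j-W_bf_j\|^2\to0 .
\]
Together with \eqref{bessel} and \eqref{pol} this gives
\[
\langle L_Jf_j,L_{J'}f_j\rangle=\sum_n\int_{(J+\mu_{k(n)})\cap(J'+\mu_n)}|f_j|^2+o(1).
\]
The sum on the right is nonnegative, and for $J=J'$ we may take $k(n)=n$.

Given $0<s\le s'$ in $T$, split $[0,s)$ and $[s,s')$ into finitely many intervals of this kind, expand the inner product, and keep only the terms with $J=J'$. We get
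\[
\liminf_{j}\Re\langle L_{[0,s)}f_j,L_{[0,s')}f_j\rangle\ge\liminf_j\sum_n\int_{\mu_n}^{\mu_n+s}|f_j|^2 .
\]
The right-hand side is nonnegative, and it is at least $1$ if $s\ge\beta$. Finally, $\gamma=\int\chi_{[0,s)}d\rho(s)$, so ${\bf c}^{(j)}=\int L_{[0,s)}f_j\,d\rho(s)$. By \eqref{bessel} we have the $\rho$-integrable bound $\|L_{[0,s)}f_j\|\le C(1+s)$. Hence Fatou's lemma applies:
\[
\liminf_j\|{\bf c}^{(j)}\|^2=\liminf_j\iint\Re\langle L_{[0,s)}f_j,L_{[0,s')}f_j\rangle\,d\rho(s)d\rho(s')\ge\rho([\beta,\infty))^2>0 .
\]
This contradicts the choice of $f_j$. \qed

\medskip

To deduce Theorem 2 we need good weights on a set with given maximal gap. If $\beta(\Lambda)\beta\le\delta<1$, Gr\"ochenig's adaptive weights \cite{Gr} give $\sqrt{A/B}=(1-\delta)/(1+\delta)$; see \cite{Ga} for a refinement. We need the value $\cot(\pi\delta/2)$. The first step uses an interpolation formula in the spirit of M.~Riesz.

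\medskip

{\bf Lemma 1.} {\em A real $2\pi$-periodic trigonometric polynomial $U$ of degree at most $n$ with mean value zero is nonnegative on some closed interval of length $\pi/n$.}

\medskip

{\em Proof.} Since $e^{i\pi j/n}\ne1$ for $1\le j\le n$, we can write
\[
U(x)=\Im\big(P(x+\pi/n)-P(x)\big),\qquad P(x)=\sum_{j=1}^np_je^{ijx}.
\]
After a translation, $\Re P$ attains its maximum at $0$.

The function $(e^{i\xi}-1)/i-2i\xi/\pi$ vanishes at $0$ and $\pi$. For $k\ne0$ its Fourier coefficient on $[0,\pi]$ with respect to $e^{2ik\xi}$ equals $-1/(\pi k(2k-1))$. Thus
\[
\frac{e^{i\xi}-1}{i}=\frac{2i\xi}\pi+\sum_{k\ne0}\frac{1-e^{2ik\xi}}{\pi k(2k-1)},\qquad0\le\xi\le\pi .
\]
For $0\le a\le\pi/n$ we put $\xi=ja$, multiply by $p_j$ and sum over $j$:
\[
\frac{P(a)-P(0)}i=\frac{2a}\pi P'(0)+\sum_{k\ne0}\frac{P(0)-P(2ka)}{\pi k(2k-1)} .
\]
Here $\Re P'(0)=0$ and $k(2k-1)>0$, so taking real parts gives $\Im P(a)\ge\Im P(0)$. The same argument for $\overline{P(-x)}$ gives $\Im P(-a)\le\Im P(0)$. Hence $U\ge0$ on $[-\pi/n,0]$. \qed

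\medskip

{\bf Lemma 2.} {\em Let $\Lambda$ be locally finite, $1/2\le\delta<1$, and $\beta(\Lambda)\beta\le\delta$. Then $\Lambda$ is an $(A,B)$-sampling set for $\PW$ with $A=1+\cos\pi\delta$ and $B=1-\cos\pi\delta$, so that $\sqrt{A/B}=\cot(\pi\delta/2)$.}

\medskip

{\em Proof.} After a dilation and a modulation, $\beta(\Lambda)\le\delta$ and the functions $h$ have spectrum in $[-1/2,1/2]$.

First let $\delta=1/2$. We use the usual separation argument for positive quadrature (compare \cite{MNW}). For a positive integer $N$ put $X_N=(\Lambda\cap(-N/2,N/2))\cup\{N/2\}$. The set $X_N+N\ZZ$ meets every closed interval of length $1/2$. By Lemma 1, no real $N$-periodic trigonometric polynomial of degree at most $N$ with mean value zero is negative on all of $X_N$. Hence the origin lies in the convex hull of the vectors $(e^{2i\pi kx/N})_{k=1}^N$, $x\in X_N$. In other words, $X_N+N\ZZ$ carries a positive $N$-periodic measure $\nu_N$, of mass $N$ per period, whose Fourier coefficients vanish for $0<|k|\le N$.

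The spectrum of $|h|^2$ lies in $[-1,1]$. So, by Poisson summation, $\int|h|^2d\nu_N=\|h\|^2$ for all Schwartz functions $h$ in our space. Applying this to the translates of one such function, we see that $\nu_N([x,x+1])$ is bounded uniformly in $x$ and $N$. Along a subsequence, $\nu_N(\{\lambda\})\to\sigma_\lambda$ for all $\lambda\in\Lambda$, and the uniform bound lets us pass to the limit:
\[
\sum_\lambda\sigma_\lambda|h(\lambda)|^2=\|h\|^2 .
\]
By density this holds for all $h$ in the space.

For general $\delta$ put $y=\delta/2-1/4\in[0,1/4)$ and $\Lambda'=(\Lambda-y)\cup(\Lambda+y)$. If $J$ is a closed interval of length $1/2$, then $(J-y)\cup(J+y)$ is a closed interval of length $\delta$, and so it meets $\Lambda$. Thus $\beta(\Lambda')\le1/2$, and $\Lambda'$ carries weights $\sigma'_x$ with $A=B=1$. For each $x\in\Lambda'$ choose a sign $\eps_x$ with $x+\eps_xy\in\Lambda$, and move the weight $\sigma_x'$ to this point. This defines weights $\sigma_\lambda$ on $\Lambda$.

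As in the proof of Kadec's theorem, we split the shift into its even and odd parts: $h(x\pm y)=h_1(x)\pm ih_2(x)$, where $\hat h_1(\xi)=\hat h(\xi)\cos2\pi y\xi$ and $\hat h_2(\xi)=\hat h(\xi)\sin2\pi y\xi$. If $\|h\|=1$, then $\|h_1\|=\cos\vartheta$ and $\|h_2\|=\sin\vartheta$ with $0\le\vartheta\le\pi y<\pi/4$. Therefore
\[
\Big|\sum_\lambda\sigma_\lambda|h(\lambda)|^2-1\Big|\le2\sum_x\sigma'_x|h_1(x)h_2(x)|\le\sin2\vartheta\le\sin2\pi y=-\cos\pi\delta ,
\]
as required. \qed

\medskip

{\em Proof of Theorem 2.} a) Note that $\cot(\pi\tau(q)/2)=q$. Apply Lemma 2 and Theorem 1, with $\delta=\max\{1/2,\beta(\Lambda)\beta(M)\}<\tau(q)$ in the first case and with $\delta=\tau(q)$ in the second.

\smallskip

b) First let $0<q<1$. Take $0<\eps<1/4$, any $m\ge1$, and $\theta_1,\dots,\theta_m\in(\tau(q)/2,1/2)$ such that $1,\theta_1,\dots,\theta_m$ are rationally independent. Put
\[
\Lambda=\{\pm\theta_1,\dots,\pm\theta_m\}+\ZZ,\qquad M=\{-\eps,\,-1+\eps\}+2\ZZ .
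\]
Then $\Lambda$ has density $2m$, $\beta(\Lambda)\le2\theta_1$ and $\beta(M)=1+2\eps$. We choose $\theta_1$ and $\eps$ so that $2\theta_1(1+2\eps)<\delta$.

For $0<r\le1$ let $\zeta_l=re^{2i\pi\theta_l}$, and consider the vectors
\[
v_j(r)=\Big(q(-\zeta_l^2)^j-\frac{1+\zeta_l}{\zeta_l(1-\zeta_l)}\Big)_{l=1}^m\in\CC^m,\qquad j=0,1,\dots
\]
For $r=1$ the fraction has modulus $\cot\pi\theta_l<q$. By Kronecker's theorem the points $((-\zeta_l^2)^j)_{l=1}^m$ are then dense in the torus, whose convex hull is the closed polydisc. So the origin is an interior point of the convex hull of finitely many $v_j(1)$. This remains true for the $v_j(r)$ with some $r<1$, which we fix. We obtain finitely many $p_j\ge0$ with $\sum p_j=q$ and
\beq\label{pj}
1+\zeta=\zeta(1-\zeta)\sum_jp_j(-\zeta^2)^j,\qquad\zeta=re^{2i\pi\lambda},\quad\lambda\in\Lambda .
\eeq

Define $w>0$ by $e^{-2\pi w}=r$. Let $\rho$ be a positive measure with smooth density which has mass $p_j$ in the $\eps/2$-neighbourhood of $2j+1$ and no other mass. Then $\gamma$ is smooth and strictly decreasing. On $[k+\eps/2,k+1-\eps/2]$, $k\ge0$, the function $\psi$ equals the constant $\psi_k=1-\sum_{2j+1\le k}p_j$. Define signs $e_k$, $k\in\ZZ$, by $e_0=e_1=1$ and $e_{k+2}=-e_k$. By \eqref{pj},
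\beq\label{null}
\sum_{k\ge0}e_k\psi_k\zeta^k=\frac{1+\zeta}{1+\zeta^2}-\sum_jp_j(-\zeta^2)^j\frac{\zeta(1-\zeta)}{1+\zeta^2}=0,\qquad\zeta=re^{2i\pi\lambda},\quad\lambda\in\Lambda .
\eeq

Now take $f=\sum_{|k|\le K}e_k\chi_{[k-\eps/2,k+\eps/2]}$. For $\mu_n=2j-y$, $y\in\{\eps,1-\eps\}$, formula \eqref{coef} gives
\[
|c_{\lambda,n}|=|S_j(\zeta)|\,\Big|\int_{-\eps/2}^{\eps/2}r^{x+y}e^{2i\pi\lambda x}dx\Big|,\qquad
S_j(\zeta)=\sum_{k\ge0,\ |k+2j|\le K}e_k\psi_k\zeta^k .
\]
We have $S_j=0$ for $2j>K$, and $|S_j|\le Cr^{-K-2j}$ for $2j<-K$. For $|2j|\le K$, relation \eqref{null} gives $|S_j|\le Cr^{K-2j}$. The integrals are square summable over $\Lambda$. Hence $\sum|c_{\lambda,n}|^2$ stays bounded as $K\to\infty$, while $\|f\|^2=(2K+1)\eps$, and the system is not a frame.

If $\delta<1$, then by Lemma 2 this $\Lambda$ is $(A,B)$-sampling for $\PWm$ with $\sqrt{A/B}=\cot(\pi\delta/2)$. This number tends to $q$ as $\delta\downarrow\tau(q)$, so the bound in Theorem 1 cannot be increased either.

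For $q=1$, carry out the construction for some $q'<1$ with $\tau(q')<\delta$. Written with $w=0$ and $\psi=\gamma$, the resulting window is monotone and has variation $1$.

\smallskip

c) Let $e^{2\pi w}=q$, and let $\rho$ be the mass $q$ at the point $1$. Then $\gamma(\xi)=\gamma_0(\xi)-\gamma_0(\xi-1)$, where $\gamma_0(\xi)=e^{-2\pi w\xi}\chi_{[0,\infty)}(\xi)$. For $f=\chi_{[0,K)}$, $K=1,2,\dots$, Parseval's identity gives
\[
\sum_{\lambda\in\ZZ}\sum_n|c_{\lambda,n}|^2=\sum_n\int_0^1|\gamma_0(x+K-1-\mu_n)-\gamma_0(x-1-\mu_n)|^2dx ,
\]
which is bounded in $K$. \qed

\medskip

{\em Proof of Theorem 3.} The implication 2) $\Rightarrow$ 1) is the case $q=0$ of Theorem 1. Assume 1). We use it only for $M=\beta\ZZ$, where $\gamma$ is continuous at $\beta,2\beta,\dots$; this excludes at most countably many $\beta>0$. After a dilation we may take $\beta=1$.

Put $Z(x,z)=\sum_{k\ge0}\gamma(x+k)z^k$ for $0\le x\le1$ and $|z|\le1$. The series converges uniformly, and with $r=e^{-2\pi w}$ we have
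\[
r^{-x}(1-rz)Z(x,z)=\psi(x)-\sum_{k\ge1}\rho((x+k-1,x+k])\,(rz)^k .
\]
If $q<1$, the right-hand side has modulus at least $1-q$. If $g$ is monotone, we argue as in the Enestr\"om--Kakeya theorem. The coefficients of the last series are positive and their sum is at most $\psi(x)$. So the right-hand side can vanish only for $rz=1$, and there $Z>0$. The same applies to the left limits of $Z$ in $x$. By compactness, $\inf|Z|>0$.

For $a\in\RR$ let $Z_a(x)=e^{2i\pi ax}Z(x,e^{2i\pi a})$, $0\le x<1$. If $|a-b|<1/2$, then by Kadec's $1/4$ theorem \cite{Y} the set
\[
\Lambda=\{k+a:\ k\in\ZZ,\ k\le0\}\cup\{k+b:\ k\in\ZZ,\ k>0\}
\]
is sampling for $PW_{[0,1]}$. Given $u\in L^2(0,1)$, let $f$ be its $1$-periodic extension restricted to $[0,K)$. Apply the lower frame bound to the coefficients \eqref{coef}, divide by $K$ and let $K\to\infty$. The limit is found from the identity
\[
\frac1K\sum_n\Big\|\sum_{j:\ 0\le n+j<K}v_j\Big\|^2=\sum_{j,j'}\Big(1-\frac{|j-j'|}K\Big)_+\langle v_j,v_{j'}\rangle,
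\]
applied to the absolutely summable vectors $v_j=\{\int_0^1u(x)\gamma(x+j)e^{2i\pi\lambda(x+j)}dx\}_{\lambda}\in l^2(\Lambda)$. We obtain
\[
\|P_+(Z_au)\|^2+\|(I-P_+)(Z_bu)\|^2=\Big\|\sum_jv_j\Big\|^2\ge c\|u\|^2,\qquad c=c(a,b)>0,
\]
where $P_+$ is the projection of $L^2(\RR/\ZZ)$ onto the Hardy space $H^2$. Taking $u\in Z_b^{-1}H^2$, we see that the Toeplitz operator with symbol $Z_a/Z_b$ is bounded below. It depends continuously on $a$ in norm and is the identity for $a=b$. By the method of continuity it is invertible whenever $|a-b|<1/2$.

We now use a classical fact \cite[Theorem 2.74]{BoS}: if the symbol of a Fredholm Toeplitz operator has one-sided limits everywhere, then at each point the segment joining these two limits misses the origin. Put $\Phi(z)=Z(0,z)$ and $Q(z)=Z(1,z)/\Phi(z)$. Since $Q$ has no zeros, it has a logarithm which is analytic in the disc and continuous in its closure. Let $\varphi(a)=\Im\log Q(e^{2i\pi a})$. We have $Z_a(1-)/Z_a(0+)=e^{2i\pi a}Q(e^{2i\pi a})$. So the quotient of the two limits of $Z_a/Z_b$ at $0\in\RR/\ZZ$ has argument
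\[
2\pi(a-b)+\varphi(a)-\varphi(b).
\]
This expression vanishes for $a=b$ and never equals $\pi$ for $b\le a<b+1/2$. Letting $a\to b+1/2$, we find that $\varphi(b+1/2)\le\varphi(b)$ for all $b$. As $\varphi$ has period $1$, equality holds. Thus $\log Q(z)-\log Q(-z)$ is real on the circle and zero at the origin, which means that $Q$ is even.

Write $Q(z)=b_0+b_2z^2+\dots$ and compare coefficients in the identity $\Phi=1+zQ\Phi$:
\[
\gamma(1)=b_0,\quad\gamma(2)=b_0^2,\quad\gamma(3)=b_0^3+b_2,\quad\gamma(4)=b_0^4+2b_0b_2 .
\]
Undoing the dilation, we obtain
\[
\gamma(2\beta)=\gamma(\beta)^2,\qquad\gamma(4\beta)=2\gamma(\beta)\gamma(3\beta)-\gamma(\beta)^4 .
\]
By right continuity these relations hold for all $\beta>0$. Our hypotheses imply $\Re\gamma>0$ on $[0,\infty)$, so it follows that $\gamma(3\beta)=\gamma(\beta)^3$. Since $|\arg\gamma|<\pi/2$, the function $\beta^{-1}\log\gamma(\beta)$, with the principal logarithm, is invariant under multiplication of $\beta$ by $2$ and by $3$. It is right continuous, and the numbers $2^j3^k$, $j,k\in\ZZ$, are dense in $(0,\infty)$, so it is constant. Therefore $\gamma(\xi)=e^{-2\pi w'\xi}$. Here $w'$ is real because $\Re\gamma>0$, and positive because $\gamma$ is integrable. \qed

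\medskip

{\bf Remark 1.} {\em If $\Lambda$ and $M$ are locally finite and $\beta(\Lambda)\beta(M)<1/2$, then the function \eqref{herg} generates a frame for arbitrary $w_k\in\RR\setminus\{0\}$, that is, with poles in both half-planes.}

Indeed, now $\gamma=\chi_{[0,\infty)}-\int\chi_{[s,\infty)}d\rho(s)$, where $\rho$ is a probability measure on $\RR$ with exponential tails whose support contains a half-line. By Lemma 2 we can take $A=B=1$ for some bandwidth $\beta'>\beta(M)$, and \eqref{bessel} and \eqref{energy} remain valid. If the lower bound fails, define $f_j$ and $T$ as in the proof of Theorem 1, allowing all real $s$. For $s<s'\le s+\beta'-\beta(M)$ we have
\[
\|W_sf_j-W_{s'}f_j\|^2=\sum_n\int_{(I_n+s)\triangle(I_n+s')}|f_j|^2\ge\int_{M+[s,s')}|f_j|^2 .
\]
Finitely many such sets $M+[s,s')$ with $s,s'\in T$ cover $\RR$. Hence $\|f_j\|\to0$, a contradiction.

\medskip

{\bf Remark 2.} {\em The bound $\tau(q)$ is exact for the whole class of windows of variation $q$, but the windows in Theorem 2 b) are not Herglotz functions. We do not know whether $\beta(\Lambda)\beta(M)<1$ suffices for every function \eqref{herg} with $w_k>0$.}

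\end{document}
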